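\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\AS{{\mathfrak S}}
\newcommand\BS{{\mathfrak B}}
\newcommand\CS{{\mathfrak C}}
\newcommand\DS{{\mathfrak D}}
\newcommand\GG{{\mathfrak G}}
\newcommand\cC{{\mathcal C}}
\newcommand\la{\lambda}
\newcommand\s{\sigma}
\newcommand\ssm{\smallsetminus}
\newcommand\ov{\overline}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Tableau formulas for all classical Schubert polynomials]
{Tableau formulas for all classical Schubert and Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


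\begin{abstract}
Tableau formulas for the double Schubert and Grothendieck polynomials
of the classical groups were found by Tamvakis when the indexing
element is skew. We prove such formulas for every Weyl group element,
in types A, B, C, and D. The tableaux fill the inversion diagram,
which we regard as a graph. In the symplectic and orthogonal Schubert
formulas each unmarked letter occupies a forest, and the powers of $2$
count its components. We also obtain a raising operator formula for
the skew Schubert polynomials of type C, and a residue formula in
types C and D, in answer to a question of Tamvakis.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The Schubert classes in the equivariant cohomology and $K$-theory of
the classical flag manifolds have distinguished stable
representatives, the double Schubert polynomials \cite{LS, IMN} and
the double Grothendieck polynomials \cite{FK, KN}. Tamvakis \cite{T3,
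T4} expressed them as sums over tableaux, provided that the indexing
element is {\em skew}, that is, a left factor of a Grassmannian
element. This is a strong restriction: at most $9^n$ of the $2^nn!$
signed permutations of $n$ letters are skew. Our purpose is to remove
it. We prove tableau formulas for {\em every} Weyl group element $w$
in each classical type, both in cohomology (Theorems \ref{thmA},
\ref{thmC}, and \ref{thmD}) and in $K$-theory (Theorem \ref{thmG}).

The skew Young diagram is replaced by the inversion diagram of $w$,
whose $\ell(w)$ boxes are the edges of a graph. The familiar rule for
Schur $Q$-functions says that each letter fills a shape with no
$2\times 2$ block, and contributes a factor $2$ for each connected
component. We find that a rule of this kind holds for all $w$: each
unmarked letter must fill a {\em forest}. When $w$ is skew, our
tableaux for Schubert polynomials are in weight preserving bijection
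with those of \cite{T3}.

Fillings of inversion sets go back to Edelman and Greene \cite{EG},
and Kra\'skiewicz \cite{Kr} used them to encode reduced words in any
Weyl group. In type A, they compute single Schubert polynomials by
work of Fomin, Greene, Reiner, and Shimozono \cite{FGRS}; the version
closest to ours is that of Axelrod-Freed \cite{AF}. A set-valued
version for stable Grothendieck polynomials is due to Yoo and Yun
\cite{YY}, and forest shaped diagrams appear in Liu's work on Specht
modules \cite{Liu}. In types B, C, and D, there are formulas for
arbitrary $w$ in terms of compatible sequences, excited diagrams, and
pipe dreams \cite{BH, KN, ST}. These record the positions of the
letters of a word for $w$. We know of no earlier formula for arbitrary
$w$ in these types whose terms are fillings of a fixed diagram with
$\ell(w)$ boxes.

The Grassmannian Schubert polynomials are also given by raising
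operator formulas \cite{BKT, IM, TW, T2}. Tamvakis asked in
\cite[Remark 2]{T3} for their analogue in the skew case. In type C we
answer this with the skew Jacobi-Trudi identity
\[
\CS_{w_\la w_\mu^{-1}}=
\prod_{(i,j)\in\cC(\la)}(1+R_{ij})^{-1}\prod_{(i,j)\in\cC(\mu)}(1+L_{ij})\,
\det\bigl(c^{ij}_{\la_i-\mu_j+j-i}\bigr),
\]
where $R_{ij}$ raises $\la$ and $L_{ij}$ lowers $\mu$ (Corollary
\ref{corR}). It is the expansion of a residue formula (Theorem
\ref{thmR}) which holds in type D as well. The type A counterpart is
the determinantal formula of \cite{CYY}.

As in \cite{T3, T4}, the tableau formulas are proved by expanding a
product in the idCoxeter algebra along chains in the weak order. The
new ingredient is a description of each step of a chain in terms of
its set of boxes. The residue formula is proved by divided differences
from a top class, following the strategy of \cite{IM}. Its form was
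suggested by the Gysin formulas of \cite{DP}.

Section \ref{prelim} fixes notation and introduces convex fillings.
Sections \ref{secA}, \ref{secC}, and \ref{secD} treat the Schubert
polynomials of types A, C, and D in turn, and Section \ref{secG}
treats the Grothendieck polynomials of all four types. Section
\ref{secR}, which is independent of the tableau formulas, concerns
raising operators.

\section{Weyl groups and Schubert polynomials}
\label{prelim}

\subsection{Schubert and Grothendieck polynomials}

Let $W_n$ be the group of permutations $w$ of $[-n,n]$ with
$w(-a)=-w(a)$ for all $a$. We write $w=(w(1),\ldots,w(n))$ and
$\ov{a}:=-a$. The simple reflections are $s_0$, which exchanges $1$
and $\ov{1}$, and $s_i$ for $1\leq i<n$, which exchanges $\pm i$ and
$\pm(i+1)$. The subgroup $S_n$ is generated by $s_1,\ldots,s_{n-1}$,
and $\wt{W}_n$ is generated by these and $s_\Box:=s_0s_1s_0$. The Weyl
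group $W$ is $S_n$ in type A, $W_n$ in types B and C, and $\wt{W}_n$
in type D. A factorization in $W$ is {\em reduced} if the lengths of
its factors add up to the length of the product.

The idCoxeter algebra of $W$ is generated over $\Z[\beta]$ by elements
$\pi_i$, one for each simple reflection, subject to the braid
relations and $\pi_i^2=\beta\pi_i$. It has a basis $\{\pi_w\}_{w\in
W}$, and $\pi_i\pi_w$ equals $\pi_{s_iw}$ if $\ell(s_iw)>\ell(w)$ and
$\beta\pi_w$ otherwise. Let $\langle\alpha,w\rangle$ be the
coefficient of $\pi_w$ in $\alpha$. Set $h_i(t):=1+t\pi_i$ and
\begin{gather*}
A_p(t):=h_{n-1}(t)\cdots h_p(t),\qquad A'_p(t):=h_p(t)\cdots h_{n-1}(t),\\
B(t):=A_0(t)A'_1(t),\quad C(t):=A_0(t)A'_0(t),\quad
D(t):=A_1(t)h_\Box(t)A'_2(t).
\end{gather*}
Let $E(t)$ be $1$, $B(t)$, $C(t)$, or $D(t)$, according to the type.
The elements $E(z_i)$ commute with each other \cite[Lemma 3]{KN}. The
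double Grothendieck polynomial of \cite{FK, KN} is
\begin{equation}
\label{defG}
\GG_w:=\bigl\langle A'_{n-1}(y_{n-1})\cdots A'_1(y_1)\,
\bigl(\cdots E(z_2)E(z_1)\bigr)\,A_1(x_1)\cdots A_{n-1}(x_{n-1}),\,w\bigr\rangle.
\end{equation}
It is a polynomial in $X=(x_i)$ and $Y=(y_i)$ and a power series in
$Z=(z_i)$, and does not depend on $n$. Setting $\beta=0$ and replacing
each $y_i$ by $-y_i$ gives the double Schubert polynomials $\AS_w$,
$\BS_w$, $\CS_w$, and $\DS_w$.

It suffices to consider finitely many $z_i$ at a time. If we write the
product in (\ref{defG}) as $M_r\cdots M_1$, then
\begin{equation}
\label{chains}
\GG_w=\sum\,\prod_{j=1}^r\langle M_j\pi_{u_{j-1}},u_j\rangle,
\end{equation}
summed over all chains $1=u_0,u_1,\ldots,u_r=w$ in which each
$u_j=\s_ju_{j-1}$ is a reduced factorization. When $\beta=0$, the
$j$-th factor is $\langle M_j,\s_j\rangle$.

\subsection{Diagrams and convex fillings}

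A {\em box} is a set $\{a,b\}$ of two distinct integers in $[-n,n]$
with $a+b>0$. In type D we also require $ab\neq0$, and in type A we
require $ab<0$. Let $e_1,\ldots,e_n$ be an orthonormal basis, and put
$e_0:=0$ and $e_{-a}:=-e_a$. The map $\{a,b\}\mapsto e_a+e_b$
identifies the boxes with the positive roots, where we use the root
system $\mathrm{B}_n$ in both types B and C. The simple roots are
$\alpha_i=e_{i+1}-e_i$ for $i\geq0$, and $\alpha_\Box=e_1+e_2$.

The boxes containing the integer $a$ form {\em line} $a$. If the box
$\{a,b\}$ with $a>b$ is drawn in row $a$ and column $b$, then line $a$
is the union of row $a$ and column $a$. The {\em diagram} of $w$ is
\[
I(w):=\{\text{boxes }\{a,b\}\ :\ w(a)+w(b)<0\}.
\]
This is the inversion set of $w$, so it has $\ell(w)$ boxes and
determines $w$. The diagram of an element of $S_n$ is the same in all
types. We have $I(w^{-1})=-wI(w)$. Moreover, $I(u)\subset I(v)$ if and
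only if $v=\s u$ is a reduced factorization for some $\s$
\cite[Prop.\ 3.1.3]{BB}, and in this case
\begin{equation}
\label{diff}
I(v)\ssm I(u)=u^{-1}I(\s)=-v^{-1}I(\s^{-1}).
\end{equation}

Let $d_a(u)$ be the number of boxes of $I(u)$ in line $a$. For $a\neq0$,
put $\rho(a):=a-\frac12\sgn(a)$ in types A, B, and C, and
$\rho(a):=a-\sgn(a)$ in type D. The sum of the roots in $I(u)$ is
$\varrho-u^{-1}\varrho$, where $\varrho=\sum_{a>0}\rho(a)e_a$. Pairing
with $e_a$ gives
\begin{equation}
\label{height}
\rho(u(a))=\rho(a)-d_a(u)+d_{-a}(u).
\end{equation}

\begin{defn}
Let $U$ be a filling of $I(w)$ with letters from a totally ordered
alphabet, and give all other boxes the entry $\infty$. We call $U$
{\em convex} if $U\{a,d\}$ lies weakly between $U\{a,b\}$ and
$U\{\ov{b},d\}$ whenever these three sets are boxes.
\end{defn}

\begin{lemma}
\label{convex}
A filling $U$ of $I(w)$ is convex if and only if, for every letter
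$c$, the boxes with entry at most $c$ form the diagram of an element
$u_{\leq c}\in W$.
\end{lemma}
\begin{proof}
The triples in the definition are exactly the triples of positive
roots $\alpha$, $\gamma$, $\alpha+\gamma$. A set of positive roots is
an inversion set if and only if both it and its complement are closed
under those sums which are roots \cite[Prop.\ 5.10]{Ko}. For the sets
$\{U\leq c\}$, these two conditions say that $U(\alpha+\gamma)$ is at
most the larger, and at least the smaller, of $U(\alpha)$ and
$U(\gamma)$.
\end{proof}

Define $u_{<c}$ in the same way, and let $\s_c:=u_{\leq c}u_{<c}^{-1}$.
Convex fillings of $I(w)$ thus correspond bijectively to reduced
factorizations $w=\prod_c\s_c$, with larger letters on the left. The
letter $c$ occurs $\ell(\s_c)$ times. By (\ref{height}), the values of
$u_{<c}$ and $u_{\leq c}$ are read from $U$ by counting entries in
lines. (In type D, the sign of the value $\pm1$ is fixed by parity.)

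\section{Tableau formula for type A Schubert polynomials}
\label{secA}

\subsection{Decreasing elements and marked letters}

The two lemmas here hold in every type. Following \cite{T3}, we call
$\s$ {\em decreasing down to $p$} if it has a reduced word $a_1\cdots
a_r$ with $a_1>\cdots>a_r\geq p$, and {\em increasing up from $p$} if
$\s^{-1}$ is decreasing down to $p$. Such a word is unique, being
determined by its set of letters. For $p\geq1$, let $H_p$ be the group
generated by $s_p,\ldots,s_{n-1}$. Its positive roots are the boxes
which lie in some line $a\leq-p$. Hence $\s\in H_p$ if and only if
every box of $I(\s)$ lies in such a line.

\begin{lemma}
\label{decr}
Let $v=\s u$ be reduced and $F:=I(v)\ssm I(u)$. Let $p\geq0$, with
$p\geq1$ in types A and D. Then $\s$ is decreasing down to $p$ if and
only if
\begin{itemize}
\item[$(\mathrm{D}_p)$] no line $a$ with $u(a)\geq2$ contains two boxes
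of $F$, and, if $p\geq1$, each box of $F$ lies in a line $a$ with
$u(a)\leq-p$.
\end{itemize}
Similarly, $\s$ is increasing up from $p$ if and only if
\begin{itemize}
\item[$(\mathrm{I}_p)$] no line $a$ with $v(a)\leq-2$ contains two boxes
of $F$, and, if $p\geq1$, each box of $F$ lies in a line $a$ with
$v(a)\geq p$.
\end{itemize}
\end{lemma}
\begin{proof}
By (\ref{diff}), it is enough to prove the first assertion when $u=1$.
The second half of $(\mathrm{D}_p)$ then says that $\s\in H_p$. So we
must show that $\s\in W_n$ has a decreasing reduced word if and only
if $d_a(\s)\leq1$ for all $a\geq2$.

This is clear for $n=1$. Let $n\geq2$. Line $-n$ is empty, so
(\ref{height}) shows that $d_n(\s)\leq1$ if and only if
$\s(n)\in\{n-1,n\}$. This means that $\s=\tau$ or $\s=s_{n-1}\tau$
with $\tau\in W_{n-1}$. Every decreasing element has one of these two
forms, and $\s$ is decreasing exactly when $\tau$ is. The case
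$\s=\tau$ follows by induction. In the other case
$I(\s)=I(\tau)\cup\{\{n,b\}\}$, where $\tau(b)=1-n$, so the condition
on $\s$ implies the one on $\tau$. Conversely, if $\tau$ is
decreasing, then $\tau(a)\geq a-1>0$ for $a\geq2$. Hence $b\leq1$, and
the new box lies in no line $a\geq2$ other than line $n$.
\end{proof}

All our alphabets begin with the letters $(n-1)'<\cdots<1'$ and end
with $1''<\cdots<(n-1)''$. These are the {\em marked} letters. A convex
filling of $I(w)$ is {\em flagged} if the following hold for every $i$.
\begin{itemize}
\item[(F1)] The letter $i'$ occurs at most once in each line $a>0$,
and only in boxes which lie in some line $a\leq-i$.
\item[(F2)] The letter $i''$ occurs at most once in each line $a$ with
$w(a)<0$, and only in boxes which lie in some line $a$ with $w(a)\geq i$.
\end{itemize}

\begin{lemma}
\label{flag}
A convex filling is flagged if and only if, for every $i$, $\s_{i'}$
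is decreasing down to $i$ and $\s_{i''}$ is increasing up from $i$.
\end{lemma}
\begin{proof}
The second half of (F1), taken for all $i$, says that $u_{\leq i'}\in
H_i$ for all $i$. Since $H_{i+1}\subset H_i$, this is equivalent to
$\s_{i'}\in H_i$ for all $i$. Suppose it holds. Then $u_{<i'}$
permutes the positive integers, and $I(\s_{i'})$ has no box in line
$1$. By Lemma \ref{decr}, the first half of (F1) now says that
$\s_{i'}$ is decreasing.

Put $\tau_i:=wu_{<i''}^{-1}$. By (\ref{diff}), the boxes with entry at
least $i''$ form $-w^{-1}I(\tau_i^{-1})$. So the second half of (F2)
says that $\tau_i\in H_i$ for all $i$, or equivalently that
$\s_{i''}\in H_i$ for all $i$. In that case $w(a)$ and $u_{\leq
i''}(a)$ have the same sign for every $a$, and Lemma \ref{decr}
applies as before.
\end{proof}

\subsection{Bitableaux and main theorem}

\begin{defn}
For $w\in S_n$, a {\em bitableau} of shape $I(w)$ is a flagged convex
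filling $U$ with marked letters. Its weight $(xy)^U$ has a factor
$x_i$ for each entry $i'$ and a factor $-y_i$ for each entry $i''$.
\end{defn}

\begin{thm}
\label{thmA}
For every $w\in S_n$, we have $\AS_w(X,Y)=\sum_U(xy)^U$, summed over
all bitableaux $U$ of shape $I(w)$.
\end{thm}
\begin{proof}
When $\beta=0$, the coefficient $\langle A_i(t),\s\rangle$ is
$t^{\ell(\s)}$ if $\s$ is decreasing down to $i$, and is zero
otherwise. The same holds for $A'_i(t)$ and elements increasing up
from $i$. Now apply Lemmas \ref{convex} and \ref{flag} to
(\ref{chains}).
\end{proof}

The case $Y=0$ of Theorem \ref{thmA} is known \cite{FGRS, AF}.

\section{Tableau formula for type C Schubert polynomials}
\label{secC}

\subsection{Forests}

We regard a set $F$ of boxes as a graph. Its edges are the boxes, and
its vertices are the integers which occur in them. We call $F$ a {\em
forest} if this graph has no cycle. The empty forest has no components.

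\begin{prop}
\label{forestC}
Let $\beta=0$ and $\s\in W_n$. If $I(\s)$ is a forest with $\kappa$
components, then $\langle C(t),\s\rangle=2^\kappa t^{\ell(\s)}$.
Otherwise $\langle C(t),\s\rangle=0$.
\end{prop}
\begin{proof}
For $n=1$ we have $C(t)=1+2t\pi_0$, and $I(s_0)$ is a single edge. Let
$n\geq2$, put $s:=s_{n-1}$, and let $C^\circ(t)$ be the analogue of
$C(t)$ for $W_{n-1}$. Then
\begin{equation}
\label{recur}
C(t)=\sum_{\tau\in W_{n-1}}\langle C^\circ(t),\tau\rangle\,
\bigl(\pi_\tau+t\pi_s\pi_\tau+t\pi_\tau\pi_s+t^2\pi_s\pi_\tau\pi_s\bigr).
\end{equation}
Fix $\tau$ and put $b:=-\tau^{-1}(n-1)$. None of $n$, $-n$, and $1-n$
is a vertex of $I(\tau)$. The products $s\tau$ and $\tau s$ are
reduced, and (\ref{diff}) gives
\[
I(s\tau)=I(\tau)\cup\{\{n,b\}\},\qquad
I(\tau s)=sI(\tau)\cup\{\{n,1-n\}\}.
\]

Suppose first that $\tau(n-1)=n-1$. Then $s\tau=\tau s$ and
$\pi_s\pi_\tau\pi_s=0$, so the parenthesis in (\ref{recur}) equals
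$\pi_\tau+2t\pi_{s\tau}$. The graph $I(s\tau)$ is $I(\tau)$ together
with one new component, the edge $\{n,1-n\}$.

Suppose next that $\tau(n-1)\neq n-1$. By (\ref{height}), $n-1$ is a
vertex of both $I(\tau)$ and $I(\tau^{-1})$. Therefore $n-1$ and $b$
are vertices of $I(\tau)$. Since $s(b)>1-n$, the product $s\tau s$ is
reduced, and
\[
I(s\tau s)=I(\tau s)\cup\{\{n-1,s(b)\}\}.
\]
The graph $sI(\tau)$ has $n$ and $s(b)$ among its vertices, but
neither $n-1$ nor $1-n$. So each of $I(s\tau)$, $I(\tau s)$, and
$I(s\tau s)$ arises from a copy of $I(\tau)$ by attaching pendant
edges. This creates neither cycles nor components.

The elements $\s=\tau$, $s\tau$, $\tau s$, and $s\tau s$ just obtained
are characterized, respectively, by
\[
\s(n)=n;\qquad \s(n)=n-1;\qquad \s(n-1)=n;\qquad
\s(n-1)=n-1\text{ and }\s(n)\neq n.
\]
They are distinct, apart from the coincidence $s\tau=\tau s$ noted
above. By induction, the proposition holds for all of them.

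For every other $\s$ the coefficient is zero, and we must find a cycle
in $I(\s)$. We have $\s(a)\leq n-2$ for both elements $a$ of
$N:=\{n-1,n\}$. Hence the two elements of $N':=-\s^{-1}(N)$ are at
least $2-n$. If $a\in N$ and $d\in N'$ are distinct, then $a+d>0$ and
$\s(a)+\s(d)<0$, so $\{a,d\}\in I(\s)$. This gives a cycle of length
four if $N\cap N'$ is empty, and a triangle if it has one element. If
$N=N'$, then $\s(N)=-N$, and the vertices $0$, $n-1$, and $n$ form a
triangle.
\end{proof}

\subsection{Tritableaux and main theorem}

Let {\bf Q} be the alphabet
\[
(n-1)'<\cdots<1'<1<2<3<\cdots<1''<\cdots<(n-1)''.
\]

\begin{defn}
\label{trit}
A {\em tritableau} of shape $I(w)$ is a flagged convex filling $U$
with letters of {\bf Q} such that, for each unmarked letter $i$, the
boxes with entry $i$ form a forest. Let $n(U)$ be the total number of
components of these forests. The weight $(xyz)^U$ has a factor $x_i$,
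$z_i$, or $-y_i$ for each entry $i'$, $i$, or $i''$, respectively.
\end{defn}

\begin{thm}
\label{thmC}
For every $w\in W_n$, we have
\[
\CS_w(Z;X,Y)=\sum_U2^{n(U)}(xyz)^U,
\]
summed over all tritableaux $U$ of shape $I(w)$.
\end{thm}
\begin{proof}
Attach the letters $i'$, $i$, and $i''$ to the factors $A_i(x_i)$,
$C(z_i)$, and $A'_i(-y_i)$. By Lemma \ref{convex}, the chains in
(\ref{chains}) are the convex fillings of $I(w)$. The marked letters
are treated as in the proof of Theorem \ref{thmA}. By (\ref{diff}),
the boxes with entry $i$ form the graph $u_{<i}^{-1}I(\s_i)$, which is
isomorphic to $I(\s_i)$. Proposition \ref{forestC} therefore gives the
factor $\langle C(z_i),\s_i\rangle$, and the formula follows.
\end{proof}

Since $\BS_w=2^{-s(w)}\CS_w$, where $s(w)$ is the number of negative
entries of $w$, the theorem covers type B as well.

\begin{example}
\label{exC}
Let $w=(\ov{1},\ov{2})$. List the boxes of $I(w)$ as $\{2,\ov{1}\}$,
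$\{2,0\}$, $\{2,1\}$, $\{1,0\}$. A filling is convex when its entries
are monotone in this order. Only the first box can hold a marked
letter, and the last three form the only cycle. The tritableaux with
unmarked letters in $\{1,2\}$ are
\[
1112,\quad 1122,\quad 2211,\quad 2221,\quad
1'112,\quad 1'122,\quad 1''211,\quad 1''221.
\]
Each has $n(U)=2$, so that
\[
\CS_w(z_1,z_2;X,Y)=4z_1^3z_2+8z_1^2z_2^2+4z_1z_2^3
+(x_1-y_1)(4z_1^2z_2+4z_1z_2^2).
\]
This is $Q_{3,1}+(x_1-y_1)Q_{2,1}$, evaluated at $(z_1,z_2)$.
\end{example}

\begin{remark}
\label{skewrem}
Let $w=w_\la w_\mu^{-1}$ be skew, in the notation of \cite{T3}. Given a
tritableau $U$, define partitions by $w_{\la^c}=u_{\leq c}w_\mu$, and
put $c$ in the boxes of $\la/\mu$ which first appear in $\la^c$. The
proof of \cite[Thm.\ 2]{T3} shows that the $k$-tritableaux of shape
$\la/\mu$ encode the same factorizations of $w$ as our tritableaux,
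with the same weights. So this map is a weight preserving bijection,
and Theorem \ref{thmC} specializes to that theorem. Types A and D are
analogous.

A skew $w\in W_n$ is increasing on each of $V:=\{w_\mu(j):j>k\}$,
$-V$, and the complement of their union. It is thus determined by the
intersections of $V$ and $w(V)$ with $[-n,n]$. This gives the bound
$9^n$ of the introduction. It also shows that the element in Example
\ref{exC} is not skew, as it is decreasing on $[-2,2]$.
\end{remark}

\section{Tableau formula for type D Schubert polynomials}
\label{secD}

\subsection{Forests}

\begin{prop}
\label{forestD}
Let $\beta=0$ and $\s\in\wt{W}_n$. If $I(\s)$ is a forest, and
$\kappa$ of its components contain neither $1$ nor $\ov{1}$, then
$\langle D(t),\s\rangle=2^\kappa t^{\ell(\s)}$. Otherwise
$\langle D(t),\s\rangle=0$.
\end{prop}
\begin{proof}
For $n=2$ we have $D(t)=h_1(t)h_\Box(t)$, and the four diagrams are
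the subsets of $\{\{2,\ov{1}\},\{2,1\}\}$. So the claim holds. For
$n\geq3$, the recursion (\ref{recur}) is valid with $D$ in place of
$C$, and we repeat the proof of Proposition \ref{forestC}. The
reflection $s_{n-1}$ fixes $\pm1$, and the vertices added at each step
lie in $\{n,n-1,1-n\}$. Hence pendant edges do not change $\kappa$,
while the new component $\{n,1-n\}$ increases it by one. In the final
case $N=N'$, the vertices $1$, $n-1$, and $n$ form a triangle, because
$|\s(1)|\leq n-2$.
\end{proof}

\subsection{Tritableaux and main theorem}

For $w\in\wt{W}_n$, tritableaux and their weights are given by
Definition \ref{trit}, using the boxes of type D. Only the exponent of
$2$ changes.

\begin{defn}
Let $U$ be a tritableau and $i$ an unmarked letter. For $a>0$, the
vertices $\pm a$ are {\em $i$-central} if the number of entries less
than $i$ in line $a$ exceeds the number in line $-a$ by exactly $a-1$.
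Let $n'(U)$ be the sum over $i$ of the number of components of the
forest filled by $i$ which have no $i$-central vertex.
\end{defn}

\begin{thm}
\label{thmD}
For every $w\in\wt{W}_n$, we have
\[
\DS_w(Z;X,Y)=\sum_U2^{n'(U)}(xyz)^U,
\]
summed over all tritableaux $U$ of shape $I(w)$.
\end{thm}
\begin{proof}
By (\ref{height}), the $i$-central vertices are $u_{<i}^{-1}(\pm1)$.
They correspond to $\pm1$ under the isomorphism between $I(\s_i)$ and
the graph filled by $i$. Now argue as for Theorem \ref{thmC}, using
Proposition \ref{forestD}.
\end{proof}

\begin{example}
Let $w=(2,\ov{3},\ov{1})$. Its boxes are $\{2,\ov{1}\}$,
$\{3,\ov{1}\}$, $\{2,3\}$, and $\{1,2\}$, and only the last can hold
$1''$. If it does, the first three, which form a triangle, are filled
in weakly increasing order. With unmarked letters in $\{1,2\}$, the
possibilities are
\[
112,\quad 122,\quad 1'11,\quad 1'12,\quad 1'22,\quad 1'1'1,\quad 1'1'2.
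\]
The fourth has $n'(U)=1$ and the others have $n'(U)=0$. The
coefficient of $-y_1$ in $\DS_w$ is therefore
$z_1^2z_2+z_1z_2^2+x_1(z_1+z_2)^2+x_1^2(z_1+z_2)$, in agreement with
the computation in \cite[Sec.\ 4.2]{T3}.
\end{example}

\section{Tableau formula for Grothendieck polynomials}
\label{secG}

\subsection{Matrix coefficients}

In this section $\beta$ is an indeterminate and the type is arbitrary.

\begin{prop}
\label{sweep}
Let $u$, $v$, $F$, and $p$ be as in Lemma \ref{decr}.

{\em (a)} The coefficient $\langle A_p(t)\pi_u,v\rangle$ is zero unless
$(\mathrm{D}_p)$ holds. In that case it is $t^{|F|}(1+\beta t)^d$, where
$d$ counts the boxes of $I(u)$ of the form $\{a,b\}$ with $v(a)\geq p$
and $v(a)+u(b)=-1$.

{\em (b)} The coefficient $\langle A'_p(t)\pi_u,v\rangle$ is zero unless
$(\mathrm{I}_p)$ holds. In that case it is $t^{|F|}(1+\beta t)^d$, where
$d$ counts the boxes of $I(u)$ of the form $\{a,b\}$ with $u(a)\geq p$
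and $u(a)+v(b)=-1$.
\end{prop}
\begin{proof}
We have $h_j(t)\pi_g=(1+\beta t)\pi_g$ if $\ell(s_jg)<\ell(g)$, that
is, if the pair $\{g^{-1}(j),-g^{-1}(j+1)\}$ is a box of $I(g)$.
Otherwise $h_j(t)\pi_g=\pi_g+t\pi_{s_jg}$.

(a) Apply $h_p(t),h_{p+1}(t),\ldots$ to $\pi_u$ in turn. To reach
$\pi_v$, the indices at which the term $t\pi_{s_jg}$ is chosen must
form a decreasing reduced word for $\s=vu^{-1}$. By Lemma \ref{decr},
this can be done exactly when $(\mathrm{D}_p)$ holds, and then in one
way. Let $g_j$ be the element reached just before $h_j(t)$ acts. The
coefficient is $t^{|F|}(1+\beta t)^d$, where $d$ counts the $j\geq p$
outside the word with $\ell(s_jg_j)<\ell(g_j)$.

Put $P_j:=\{v^{-1}(j),-u^{-1}(j+1)\}$. The reflections which act before
step $j$ fix $j+1$, and those which act after it fix $j$. So if $j$ is
not in the word, then $P_j=\{g_j^{-1}(j),-g_j^{-1}(j+1)\}$. By
(\ref{diff}), no box of $I(g_j)\ssm I(u)$ lies in line $-u^{-1}(j+1)$.
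Hence $j$ is counted exactly when $P_j\in I(u)$. If $j$ is in the word,
then $P_j$ has the form $\{a,-a\}$ for $j\geq1$, and $\{0,-a\}$ with
$a>0$ for $j=0$. Neither is a box. Thus $d$ is the number of $j\geq p$
with $P_j\in I(u)$.

It remains to see that these boxes are distinct. If $P_j=P_{j'}$ with
$j\neq j'$, then both elements of this box are negative under $u$ and
nonnegative under $v$. This is impossible, since the word for $\s$
contains $0$ at most once.

(b) The factors now act in the order $h_{n-1}(t),\ldots,h_p(t)$. The
reflections before step $j$ fix $j$, and those after it fix $j+1$. The
same argument applies to $P_j:=\{u^{-1}(j),-v^{-1}(j+1)\}$, with the
line $u^{-1}(j)$ in place of $-u^{-1}(j+1)$. The one difference is that
if $0$ is in the word, then $P_0$ is the box of $F$ added by $s_0$. It
is again not in $I(u)$.
\end{proof}

\subsection{Set-valued tableaux and main theorem}

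Let {\bf R} be the alphabet
\[
(n-1)'<\cdots<1'<\ov{1}<1<\ov{2}<2<\cdots<1''<\cdots<(n-1)'',
\]
with the unmarked letters omitted in type A. The letters $i'$ and $i$
are {\em descending}, and $\ov{i}$ and $i''$ are {\em ascending}. Each
letter has a {\em floor}, given by the following table.
\[
\begin{array}{c|cccc}
 & i' & \ov{i} & i & i''\\ \hline
\text{type A} & i & & & i\\
\text{type B} & i & 1 & 0 & i\\
\text{type C} & i & 0 & 0 & i\\
\text{type D} & i & 1 & 1 & i
\end{array}
\]
For a convex filling with letters of {\bf R}, define the {\em heights}
of line $a$ before and after $c$ by $\eta_c^-(a):=u_{<c}(a)$ and
$\eta_c^+(a):=u_{\leq c}(a)$. They are computed by (\ref{height}).
There is one exception: for a barred letter $c$ in type D, we
interchange the heights $1$ and $-1$.

\begin{defn}
A {\em set-valued tableau} $U$ of shape $I(w)$ assigns a finite
nonempty subset of {\bf R} to each box of $I(w)$, so that the smallest
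entries form a convex filling $T$. With heights taken in $T$, we
require the following for each letter $c$, of floor $p$.

(i) The boxes where $T$ equals $c$ satisfy $(\mathrm{D}_p)$ if $c$ is
descending, and $(\mathrm{I}_p)$ if $c$ is ascending, with $\eta_c^-$
and $\eta_c^+$ in place of $u$ and $v$.

(ii) Any box in which $c$ is an entry, but not the smallest one, can
be written as $\{a,b\}$ with
\[
\begin{array}{lll}
\eta_c^+(a)\geq p, & \eta_c^+(a)+\eta_c^-(b)=-1, & \text{if $c$ is descending};\\[2pt]
\eta_c^-(a)\geq p, & \eta_c^-(a)+\eta_c^+(b)=-1, & \text{if $c$ is ascending}.
\end{array}
\]
Let $|U|$ be the total number of entries. The monomial $\mathbf{m}^U$
has a factor $x_i$ for each $i'$, a factor $z_i$ for each $i$ or
$\ov{i}$, and a factor $y_i$ for each $i''$.
\end{defn}

\begin{thm}
\label{thmG}
In each of the types A, B, C, and D, and for every $w\in W$, we have
\[
\GG_w=\sum_U\beta^{|U|-\ell(w)}\,\mathbf{m}^U,
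\]
summed over all set-valued tableaux $U$ of shape $I(w)$.
\end{thm}
\begin{proof}
In types B, C, and D, split $E(z_i)$ into a left factor $A_p(z_i)$,
attached to $i$, and the remaining right factor, attached to $\ov{i}$.
Attach $A_i(x_i)$ to $i'$ and $A'_i(y_i)$ to $i''$. The factor of a
descending or ascending letter of floor $p$ is then $A_p$ or $A'_p$,
respectively, except for the barred letters in type D.

The factor of such a letter is $h_\Box A'_2$. This is the image of
$A'_1$ under the automorphism which exchanges $\pi_1$ and $\pi_\Box$,
and which sends $\pi_g$ to $\pi_{s_0gs_0}$. We have
$I(s_0gs_0)=s_0I(g)$ and $(s_0gs_0)(s_0(a))=s_0(g(a))$. Therefore
Proposition \ref{sweep}(b) applies to $h_\Box A'_2$ once the heights
$\pm1$ are interchanged.

By Lemma \ref{convex}, (\ref{chains}) is a sum over convex fillings $T$
of $I(w)$. By Proposition \ref{sweep}, the term of $T$ vanishes unless
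(i) holds. If (i) holds, a letter $c$ with variable $t$ contributes $t$
for each box where $T$ equals $c$. It also contributes $1+\beta t$ for
each box where $T$ is less than $c$ and the condition in (ii) is met.
Expanding these factors amounts to choosing the extra entries of $U$.
\end{proof}

\begin{example}
In type C, the diagram of $s_0$ is the box $\{1,0\}$. It can hold any
finite nonempty set of unmarked letters, and no marked ones. Thus
$1+\beta\GG_{s_0}=\prod_i(1+\beta z_i)^2$. In type B the barred letters
are excluded, and $1+\beta\GG_{s_0}=\prod_i(1+\beta z_i)$.
\end{example}

\section{Raising operator formula for skew Schubert polynomials}
\label{secR}

\subsection{Divided differences and Grassmannian elements}

We work in type C or D, and write $S_w$ for $\CS_w$ or $\DS_w$. Let
\[
\Omega(t):=\prod_i\frac{t+z_i}{t-z_i}=\sum_{r\geq0}Q_r\,t^{-r},\qquad
\Lambda:=\Q[Q_1,Q_2,\ldots][X,Y].
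\]
For $i\geq1$, let $s_i^x$ exchange $x_i$ and $x_{i+1}$, and define
$s_i^y$ likewise. Let $s_0^x$ replace $x_1$ by $-x_1$ and $Z$ by
$(x_1,Z)$, and let $s_0^y$ replace $y_1$ by $-y_1$ and $Z$ by
$(-y_1,Z)$. Set
\begin{gather*}
\partial_i:=\frac{1-s_i^x}{x_i-x_{i+1}},\qquad
\partial_0:=\frac{1-s_0^x}{-2x_1},\qquad
\partial_\Box:=s_0^x\partial_1s_0^x,\\
\delta_i:=\frac{1-s_i^y}{y_{i+1}-y_i},\qquad
\delta_0:=\frac{1-s_0^y}{2y_1},\qquad
\delta_\Box:=s_0^y\delta_1s_0^y.
\end{gather*}
We use the following results of \cite[Sec.\ 1]{IMN}. As $w$ runs over
the union of the Weyl groups of all ranks, the $S_w$ form a
$\Q[Y]$-basis of $\Lambda$. We have $\partial_iS_w=S_{ws_i}$ if
$\ell(ws_i)<\ell(w)$, and $\partial_iS_w=0$ otherwise. We have
$\delta_iS_w=S_{s_iw}$ if $\ell(s_iw)<\ell(w)$.

Let $\varepsilon$ be the specialization $Z=\emptyset$, $X=Y$. When
$\beta=0$ we have $A'_i(-t)A_i(t)=1$, so $\varepsilon(S_w)=0$ for
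$w\neq1$. Hence the coefficient of $S_w$ in $f\in\Lambda$ is
$\varepsilon(\partial_{a_1}\cdots\partial_{a_r}f)$, for any reduced word
$a_1\cdots a_r$ of $w$.

Fix $k<n$, with $k\geq0$ in type C and $k\geq1$ in type D, and put
$m:=n-k$. The {\em $k$-Grassmannian} elements are the shortest
representatives of the cosets in $W$ of the stabilizer of
$e_{k+1}+\cdots+e_n$. As in \cite{T3}, we denote them by $w_\la$, where
$\la$ is a (typed) $k$-strict partition. The element $w_\la$ is
determined by its {\em sequence} $(w_\la(k+1),\ldots,w_\la(n))$. The
pair $(\la,\mu)$ is {\em compatible} if $\ell(w_\la
w_\mu^{-1})=\ell(w_\la)-\ell(w_\mu)$. The skew elements are the
products $w_\la w_\mu^{-1}$ for compatible pairs, for all $k$ and $n$.

Let $\mathcal S$ be the set of increasing sequences $q=(q_1,\ldots,q_m)$
of nonzero integers with distinct absolute values, and put
\[
\cC(q):=\{(i,j)\ :\ i<j,\ q_i+q_j<0\}.
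\]
We call $q\mapsto s_iq$ a {\em move} if
$(e_{q_1}+\cdots+e_{q_m},\alpha_i)>0$. A move stays in $\mathcal S$ and
increases no entry. On the sequences of $k$-Grassmannian elements $v$,
the moves by generators of $W$ are exactly the steps $v\mapsto s_iv$
which increase length and remain $k$-Grassmannian. The identity has
sequence $q^\circ:=(k+1,\ldots,n)$, and the longest $k$-Grassmannian
element has sequence $p^*:=(-n,\ldots,-k-1)$.

\subsection{Residues and main theorem}

In type C, define for $a\geq1$
\begin{align*}
\psi_a(t)&:=\prod_{j<a}(t+x_j), & \psi_{-a}(t)&:=\prod_{j\leq a}(t-x_j)^{-1},\\
\phi_a(t)&:=\prod_{j\leq a}(t+y_j)^{-1}, & \phi_{-a}(t)&:=\prod_{j<a}(t-y_j).
\end{align*}
In type D, multiply each $\psi_{-a}$ by $2t$ and divide each
$\phi_{-a}$ by $2t$. Then redefine
\[
\psi_{-1}(t):=\frac{2t}{t-x_1}-1,\qquad
\phi_1(t):=\frac1{t+y_1}-\frac1{2t}.
\]
For $p,q\in\mathcal S$, let
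\begin{align*}
\Phi_p&:=\prod_i\phi_{p_i}(t_i)\prod_{(i,j)\in\cC(p)}(t_i+t_j)^{-1},\\
\Psi_q&:=\prod_i\Omega(t_i)\sum_{\tau\in S_m}\sgn(\tau)
\prod_i\psi_{q_i}(t_{\tau(i)})\prod_{(i,j)\in\cC(q)}(t_{\tau(i)}+t_{\tau(j)}).
\end{align*}
Take $Z=(z_1,\ldots,z_N)$, with $N$ even in type D, and let all
$x_j,y_j,z_j$ be nonzero complex numbers. Choose closed annuli
$K_1,\ldots,K_m$ centered at $0$, each in the interior of the next, so
that the interior of $K_1$ contains the finitely many of these numbers
which occur. Define
\[
J(p,q):=\frac1{(2\pi\sqrt{-1})^m}\int_{\partial K_1\times\cdots\times\partial K_m}
\Phi_p\Psi_q\,dt_1\cdots dt_m.
\]

\begin{thm}
\label{thmR}
Let $p$ and $q$ be the sequences of $w_\la$ and $w_\mu$. Then
$J(p,q)=S_{w_\la w_\mu^{-1}}$ if $(\la,\mu)$ is compatible, and
$J(p,q)=0$ otherwise.
\end{thm}
\begin{proof}
{\em Step 1. The integral $J(p,q^\circ)$ is given by an element of
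$\Lambda$ independent of $N$.} The polynomials $\psi_{k+j}/\psi_{k+1}$
are monic of degree $j-1$, so
\begin{equation}
\label{vand}
\Psi_{q^\circ}=\prod_{i<j}(t_j-t_i)\prod_ig(t_i),\qquad g:=\Omega\,\psi_{k+1}.
\end{equation}
Split each $\partial K_i$ into its two circles. Integrate first over
the inner circles, starting with the variable $t_j$ of largest index,
which lies on the smallest circle. The only possible pole inside is a
simple pole of $\phi_{p_j}$ at $0$. It occurs only in type D, where
$\Omega(0)=1$ and $g(0)=x_1\cdots x_k$. At $t_j=0$, each factor linking
$t_j$ to another variable $t_i$ becomes $\pm1$ or $\pm t_i$. So no new
poles arise, and we may continue in the same way. The remaining
integrals over outer circles extract a coefficient from the Laurent
expansion in the region $1\ll|t_1|\ll|t_2|\ll\cdots$. The result lies
in $\Lambda$.

\smallskip
{\em Step 2. We have $\partial_i\Psi_q=\Psi_{s_iq}$ if $q\mapsto s_iq$
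is a move, and $\partial_i\Psi_q=0$ otherwise.} Let $i\geq1$. The only
$\psi_a$ which are not symmetric in $x_i$ and $x_{i+1}$ are
$\psi_{i+1}$ and $\psi_{-i}$, and
\[
\partial_i\psi_{i+1}=\psi_i,\qquad\partial_i\psi_{-i}=\psi_{-i-1}.
\]
If $q$ contains neither $i+1$ nor $-i$, there is no move and
$\partial_i\Psi_q=0$. Suppose that it contains exactly one of them, so
that $\partial_i$ replaces this index by $i$ or $-i-1$. If the new
index is already in $q$, there is no move. The product being
alternated is then symmetric in two adjacent variables, and we get
zero. Otherwise $\cC(s_iq)=\cC(q)$ and we get $\Psi_{s_iq}$.

If $q$ contains both, then $\cC(s_iq)$ is $\cC(q)$ together with the
pair of their positions. Writing $t'+x_i=(t+t')-(t-x_i)$ gives
\[
\partial_i\bigl(\psi_{-i}(t)\psi_{i+1}(t')\bigr)=(t+t')\psi_{-i-1}(t)\psi_i(t'),
\]
which is what we need. For $i=1$ in type D, the right hand side has an
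extra term $-1$. In that case $-1$ and $2$ are adjacent in $q$, and
all other entries have absolute value at least $3$. So the extra term
contributes a product symmetric in $t$ and $t'$, which alternates to
zero.

Next, $s_0^x\Omega=\Omega\cdot(t+x_1)/(t-x_1)$. In type C, it follows
that $s_0^x$ fixes $\Omega\psi_a$ for $a\neq1$, and that
$\partial_0(\Omega\psi_1)=\Omega\psi_{-1}$. This settles $i=0$. In type
D, $s_0^x$ fixes $\Omega\psi_a$ for $|a|\geq2$ and exchanges
$\Omega\psi_1$ and $\Omega\psi_{-1}$. Thus $s_0^x\Psi_q=\Psi_{s_0q}$,
and the case $i=\Box$ follows from the case $i=1$.

Since $\Phi_p$ involves neither $X$ nor $Z$, the same recursion holds
for $J(p,q)$. If $a_1\cdots a_r$ is a reduced word for $w_\mu$, we
obtain $J(p,q)=\partial_{a_1}\cdots\partial_{a_r}J(p,q^\circ)$. It
therefore suffices to prove that
\begin{equation}
\label{straight}
J(p,q^\circ)=S_{w_\la}.
\end{equation}

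\smallskip
{\em Step 3. Equation (\ref{straight}) holds for $p=p^*$.} We claim that
for $q\in\mathcal S$ with $q_m\leq n$, the value $\varepsilon J(p^*,q)$
is $1$ if $q=p^*$ and $0$ otherwise. We use induction on $m$, with $k$
fixed. If $q_1>-n$, then no $\varepsilon(\psi_{q_j}\phi_{-n})$ has a
pole in $K_1$. The poles $t_1=-t_j$ lie outside $K_1$, so the integral
over $t_1$ vanishes.

If $q_1\leq-n$, then $(1,j)\in\cC(q)$ for all $j>1$, while $\cC(p^*)$
contains every pair. In a term of $\Psi_q$ with $\tau(1)=r$, all
factors $t_r+t_j$ therefore cancel against those of $\Phi_{p^*}$. What
remains in the variable $t_r$ is
\[
\varepsilon(\psi_{q_1}\phi_{p^*_r})=\prod_{j=|p^*_r|}^{|q_1|}(t_r-y_j)^{-1}.
\]
The sum of its residues is $1$ if $q_1=p_r^*$, and $0$ otherwise. So
only $r=1$ and $q_1=-n$ contribute, and we are left with the same
integral for $n-1$ and $m-1$. This proves the claim.

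Let $a_1\cdots a_r$ be a reduced word for an element $w$ of any rank.
By Steps 1 and 2 and the claim, the coefficient of $S_w$ in
$J(p^*,q^\circ)$ is $1$ if $s_{a_r},\ldots,s_{a_1}$ are successive
moves from $q^\circ$ to $p^*$, and is $0$ otherwise. A move $s_i$ with
$i\geq n$ creates an entry less than $-n$, after which $p^*$ cannot be
reached. So the coefficient is $1$ exactly when $w$ is the longest
$k$-Grassmannian element of $W$.

\smallskip
{\em Step 4. If $s_ip\mapsto p$ is a move, then $\delta_iJ(p,q^\circ)=
J(s_ip,q^\circ)$.} Every $k$-Grassmannian element is reached from the
longest one by undoing moves, so this will prove (\ref{straight}). For
$i\geq1$, the only $\phi_a$ which are not symmetric in $y_i$ and
$y_{i+1}$ are $\phi_i$ and $\phi_{-i-1}$. We have
$\delta_i\phi_i=\phi_{i+1}$, $\delta_i\phi_{-i-1}=\phi_{-i}$, and
\begin{equation}
\label{leftpair}
\delta_i\bigl(\phi_{-i-1}(t)\phi_i(t')\bigr)=(t+t')\phi_{-i}(t)\phi_{i+1}(t').
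\end{equation}
The factor $t+t'$ cancels the denominator indexed by the one pair in
$\cC(p)\ssm\cC(s_ip)$. Hence $\delta_i\Phi_p=\Phi_{s_ip}$. In type C,
$s_0^y$ fixes $\Omega\phi_a$ for $a\neq-1$, and
$\delta_0(\Omega\phi_{-1})=\Omega\phi_1$. This completes type C.

In type D, the right hand side of (\ref{leftpair}) has an extra term
$-1/(4tt')$ when $i=1$. We show that it contributes nothing. Here
$p_r=-2$ and $p_{r+1}=1$ for some $r$, with $t=t_r$ and $t'=t_{r+1}$.
Earlier entries of $p$ are at most $-3$, and later ones are at least
$3$. So $(j,r)$ and $(j,r+1)$ lie in $\cC(p)$ for all $j<r$, while
$(r,j)$ and $(r+1,j)$ do not for $j>r+1$. By (\ref{vand}), the extra
integrand is, up to a factor independent of $t$ and $t'$,
\[
H=\frac{t'-t}{tt'(t+t')}\,g(t)g(t')
\prod_{j<r}\frac{(t-t_j)(t'-t_j)}{(t+t_j)(t'+t_j)}
\prod_{j>r+1}(t_j-t)(t_j-t').
\]
This is antisymmetric in $t$ and $t'$, so exchanging their contours
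changes the sign of its integral. The exchange crosses only the pole
$t+t'=0$. Twice the integral is therefore a constant multiple of the
integral over $\partial K_r$ of the residue at $t'=-t$. Because
$\Omega(t)\Omega(-t)=1$, this residue is
\[
\frac2t\prod_{j\leq k}(x_j^2-t^2)\prod_{j>r+1}(t_j^2-t^2).
\]
It is holomorphic on $K_r$, so the integral is zero.

Finally, $s_0^y$ fixes $\Omega\phi_a$ for $|a|\geq2$ and exchanges
$\Omega\phi_1$ and $\Omega\phi_{-1}$. So the case $i=\Box$ follows from
the case $i=1$. Its extra term is $H$ with $\Omega$ replaced by
$s_0^y\Omega$, which also satisfies $\Omega(t)\Omega(-t)=1$.
\end{proof}

We now expand the integral in type C. Write $\cC(\la):=\cC(p)$ and
$\cC(\mu):=\cC(q)$. Define $c_r^{ij}\in\Lambda$ by the expansion at
infinity
\[
\Omega(t)\phi_{p_i}(t)\psi_{q_j}(t)=t^{e}\sum_{r\geq0}c_r^{ij}\,t^{-r},
\qquad c_0^{ij}=1,
\]
where $e$ is the degree of the left hand side, and put $c_r^{ij}:=0$
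for $r<0$. The raising operator $R_{ij}$ adds $1$ to $\la_i$ and
subtracts $1$ from $\la_j$. The lowering operator $L_{ij}$ subtracts
$1$ from $\mu_i$ and adds $1$ to $\mu_j$. Both act only on the
subscripts in the determinant below.

\begin{cor}
\label{corR}
For $k$-strict partitions $\la$ and $\mu$ with $w_\la,w_\mu\in W_n$, the
expression
\[
\prod_{(i,j)\in\cC(\la)}(1+R_{ij})^{-1}\prod_{(i,j)\in\cC(\mu)}(1+L_{ij})\,
\det\bigl(c^{ij}_{\la_i-\mu_j+j-i}\bigr)_{1\leq i,j\leq m}
\]
equals $\CS_{w_\la w_\mu^{-1}}(Z;X,Y)$ if $(\la,\mu)$ is compatible, and
is zero otherwise.
\end{cor}
\begin{proof}
Put $\wt{a}:=a$ for $a>0$ and $\wt{a}:=a+1$ for $a<0$, so that
$e=\wt{q}_j-\wt{p}_i-1$. Let $f_j(p)$ be the number of pairs $(i,j)$ in
$\cC(p)$. The part $\la_j$ is $k-p_j$ if $p_j<0$, and is the number of
$i\leq k$ with $w_\la(i)>p_j$ if $p_j>0$. In the first case
$f_j(p)=j-1$. In the second, exactly $j-1-f_j(p)$ entries of $p$ have
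absolute value less than $p_j$. In both cases we get
\[
\la_j=k+j-\wt{p}_j-f_j(p).
\]

The inner circles contribute nothing in type C, as in Step 1. On the
outer circles, write $t_i+t_j=t_j(1+t_i/t_j)$ in $\Phi_p$, and
$t_{\tau(i)}+t_{\tau(j)}=t_{\tau(j)}(1+t_{\tau(i)}/t_{\tau(j)})$ in
$\Psi_q$. Omit the factors in parentheses for the moment. The integral
over $t_i$, for $i=\tau(j)$, is then $c_r^{ij}$ with
\[
r=\wt{q}_j+f_j(q)-\wt{p}_i-f_i(p)=\la_i-\mu_j+j-i.
\]
Summing over $\tau$ gives the determinant. Multiplication by $t_i$
raises the subscript in row $i$ by one, and multiplication by
$t_{\tau(j)}$ raises the subscript in column $j$. So the omitted
factors act as the stated operators, and Theorem \ref{thmR} completes
the proof.
\end{proof}

\begin{example}
Let $k=0$, $n=2$, $\la=(2,1)$, and $\mu=(1)$, so that $w_\la
w_\mu^{-1}=s_0s_1$. Here $\cC(\la)=\{(1,2)\}$ and $\cC(\mu)$ is empty.
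We have $c_1^{11}=Q_1+x_1-y_1$, $c_1^{22}=Q_1+x_1$, and
$c_2^{11}=Q_2+(Q_1+x_1)(x_1-y_1)$. Since $Q_1^2=2Q_2$, the corollary
gives
\[
\CS_{s_0s_1}=c_1^{11}c_1^{22}-c_2^{11}=Q_2+Q_1x_1.
\]
\end{example}

\begin{remark}
When $\mu$ is empty, (\ref{vand}) turns Corollary \ref{corR} into the
raising operator formula for double theta polynomials \cite{IM, TW}.
In type D the outer circles expand in the same way, but the inner
circles contribute further terms, of the kind found in the definition
of the double eta polynomials \cite{T2}. We have not collected these
terms into a single operator expression. In that type our answer to
\cite[Remark 2]{T3} is the residue formula of Theorem \ref{thmR}.
\end{remark}

\end{document}
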